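\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Zs}{\mathcal{Z}^{\mathrm{sta}}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\hl}{\hat\lambda}

\title{Exact Static Pricing Guarantees for Queueing Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A provider sells access to an $M/M/C$ queue and maximizes revenue minus a linear congestion penalty. Bergquist and Elmachtoub showed that, for regular valuations, one price together with an occupancy cutoff earns at least half of the optimal dynamic profit, and at least the fraction $1-B(C,C)$ with $C$ servers, where $B$ is the Erlang loss formula. They asked whether other static policies do better. We determine the exact worst-case performance of the best static policy in two settings. For regular valuations and offered load $\Lambda$, it is $1-B\bigl(C,\Lambda(1-B(C,\Lambda))\bigr)$, which is $(1+\Lambda)/(1+2\Lambda)$ for one server. This strictly improves the earlier guarantee for every $C$ and $\Lambda$, and shows that the earlier guarantee is optimal among bounds depending on $C$ alone. For valuations with a monotone hazard rate, static pricing earns at least $7/8$ of the optimal profit in every instance. The optimal universal constant for this class is $0.875\ldots$, and a single server with exponential valuations is the worst case.
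\end{abstract}

\section{Introduction}

A firm that serves price-sensitive customers from a queue can use its price to control congestion. The optimal policy raises the price as the backlog grows. Many firms prefer to post one price and stop taking orders when the backlog reaches a limit, since such a \emph{static} policy is easy to run and to explain. We ask how much profit this choice can cost.

\citet{BE} gave universal guarantees for this problem, in an $M/M/C$ queue with regular valuations and a linear congestion penalty. Their Theorems 1 and 3 show that static pricing earns at least the fraction $1-B(C,C)$ of the optimal profit, where
\[
B(C,x)=\frac{x^C/C!}{\sum_{i=0}^C x^i/i!}.
\]
For one server this fraction is $1/2$. They proved that $1/2$ is tight for the particular policy they constructed, and conjectured the same for their multi-server bound. In their experiments, however, the best static policy never fell below $89.1\%$. They left open whether other static policies have a better guarantee, and whether a guarantee can make use of the demand and service rates.

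Our contributions are as follows. Time is measured in mean service times, and $\Lambda$ is the arrival rate of potential customers.

\begin{itemize}
\item Under the same assumptions, Theorem \ref{thm:reg} shows that the worst-case ratio of the best static policy is exactly
\[
\beta(C,\Lambda)=1-B\bigl(C,\ \Lambda(1-B(C,\Lambda))\bigr)
\]
for every $C$ and $\Lambda$. This is always strictly larger than $1-B(C,C)$.

\item Letting $\Lambda\to\infty$ proves the conjectured tightness of $1-B(C,C)$, and proves it against all static policies. A better guarantee that is uniform in $\Lambda$ therefore requires a smaller class of valuations.

\item Theorem \ref{thm:mhr} treats valuations with a monotone hazard rate (MHR), a class that contains the linear, exponential and logistic demands in the experiments of \citet{BE}. Here the universal guarantee rises from $1/2$ to an explicit constant $\alpha^*$ with $7/8\le\alpha^*<0.8757$. It holds for all $C$, all $\Lambda$ and all penalties, and it cannot be improved.
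\end{itemize}

\subsection{Literature Review}

The model goes back to \citet{Low}, and admission cutoffs to \citet{Naor}. Asymptotic comparisons of simple and dynamic prices in queues include \citet{KR} and \citet{QV}. The closest work is \citet{BE}. We take from them the idea of setting the static arrival rate equal to the dynamic throughput and applying Jensen's inequality. The policy behind their profit guarantee never lets a customer wait. To reach $\beta(C,\Lambda)$ we keep their rate and adapt the cutoff to the instance.

Static pricing is better understood in loss systems, which have no waiting room and no congestion penalty. The constant $1-B(C,C)$ appears there in \citet{LR}. \citet{BES} prove a $15/19$ guarantee, which \citet{ES23} extend to several classes and general service times. For MHR valuations, \citet{ES23} obtain $97.5\%$ against occupancy-based policies by using a flow-weighted geometric mean of the dynamic rates. We borrow that mean in Section \ref{sec:mhr}. In a queue the objective has mixed sign and the cutoff is a decision, and for one server our proof must also use prices other than the one given by the mean. \citet{ES26} prove tight guarantees for vehicle sharing networks. Their extremal instances use prices of the form $a'+a/\lambda$, as ours do in Section \ref{sec:regtight}.

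\subsection{Organization}

Section \ref{sec:model} gives the model and some facts about static policies. Section \ref{sec:reg} treats regular valuations and Section \ref{sec:mhr} treats MHR valuations. Section \ref{sec:conc} concludes.

\section{Model}\label{sec:model}

There are $C$ servers with independent exponential service times of mean $1$. Potential customers arrive as a Poisson process of rate $\Lambda$ and have i.i.d.\ valuations with distribution $F$. A price $p$ produces the effective arrival rate $\Lambda(1-F(p))$. As in \citet{BE}, this map is assumed to have an inverse $p(\lambda)$, $0<\lambda\le\Lambda$. The rate $0$ earns nothing. The distribution $F$ is \emph{regular} if $\lambda p(\lambda)$ is concave. It is \emph{MHR} if $\log(1-F)$ is concave, or equivalently if $p(\lambda)$ is concave in $\log\lambda$. MHR distributions are regular. Each customer in the system costs $c>0$ per unit time.

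\subsection{Objectives}

A policy $\pi$ chooses a rate $\lambda_i\in[0,\Lambda]$ when $i$ customers are present. We consider only stable policies with finite mean occupancy, since the others have infinite cost. Put $\mu_i=\min(i,C)$ and $q_i=(i-C)^+$. The stationary probabilities satisfy
\begin{equation}\label{eq:balance}
\lambda_iP_i=\mu_{i+1}P_{i+1}.
\end{equation}
The throughput and the mean number waiting are
\[
\tl=\sum_i\lambda_iP_i=\sum_i\mu_iP_i\le\min(\Lambda,C),\qquad Q=\sum_iq_iP_i .
\]
The mean occupancy is $\tl+Q$. In terms of the net price $b(\lambda)=p(\lambda)-c$, the profit is therefore
\begin{equation}\label{eq:profit}
\Z(\pi)=\sum_iP_i\lambda_ib(\lambda_i)-cQ .
\end{equation}
The static policy $(\lambda,K)$, with $K\in\{1,2,\dots,\infty\}$, uses the rate $\lambda$ in states $i<K$ and the rate $0$ otherwise. Let $\Z^*$ be the supremum of $\Z$ over all policies, and let $\Zs$ be the supremum over static policies. Ratios are taken over instances with $\Z^*>0$.

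\subsection{Static Policies and Break-even Prices}

Fix $\lambda>0$ and let $w_i=\lambda^i/(\mu_1\cdots\mu_i)$. Under the policy $(\lambda,K)$ the occupancy $N$ has probabilities proportional to $w_0,\dots,w_K$. Write $B_K(\lambda)=\Pr(N=K)$, $T_K(\lambda)=E[\mu_N]=\lambda(1-B_K(\lambda))$ and $Q_K(\lambda)=E[q_N]$. The profit is $b(\lambda)T_K-cQ_K$. Note that $B_C(\lambda)=B(C,\lambda)$ and $Q_C=0$. Adding one state gives
\begin{equation}\label{eq:update}
T_{K+1}-T_K=B_{K+1}(\mu_{K+1}-T_K),\qquad Q_{K+1}-Q_K=B_{K+1}(q_{K+1}-Q_K).
\end{equation}
Thus, as $K$ grows, $B_K$ decreases, $Q_K$ is nondecreasing, and $T_K$ increases to $\min(\lambda,C)$.

We will use the following likelihood-ratio fact for finite sums:
\begin{equation}\label{eq:mlr}
\text{if $a_i>0$ and $d_i/a_i$ is nonincreasing in $i$, then }\ \frac{\sum_iw_id_i}{\sum_iw_ia_i}\ \text{ is nonincreasing in $\lambda$.}
\end{equation}
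Indeed, the derivative in $\log\lambda$ is the covariance of $i$ and $d_i/a_i$ under weights proportional to $w_ia_i$. In particular, $B_K$, $T_K$ and $Q_K$ are nondecreasing in $\lambda$.

For $K\ge C$, put $n=K+1-C$ and define the \emph{break-even pair}
\[
c_K=\frac{\sum_{i\le K}w_i(C-\mu_i)}{\sum_{i\le K}w_i(n\mu_i-Cq_i)},\qquad b_K=\frac{1+nc_K}{C}.
\]
Direct substitution and \eqref{eq:update} give
\begin{equation}\label{eq:even}
b_KT_K-c_KQ_K=b_KT_{K+1}-c_KQ_{K+1}=1 .
\end{equation}
In words, at net price $b_K$ and penalty $c_K$ the cutoffs $K$ and $K+1$ both earn one unit.

\begin{lemma}\label{lem:slope}
The sequence $c_K$ decreases to $0$. The slope $\sigma_K(\lambda)=(Q_{K+1}-Q_K)/(T_{K+1}-T_K)=b_K/c_K$ is increasing in $K\ge C$ and nondecreasing in $\lambda$.
\end{lemma}

\begin{proof}
The numerator of $c_K$ does not depend on $K$, and the denominator increases without bound. By \eqref{eq:update},
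\[
\sigma_K=\frac{\sum_{i\le K}w_i(n-q_i)}{\sum_{i\le K}w_i(C-\mu_i)} .
\]
This increases with $K$, and \eqref{eq:mlr} applies to its reciprocal.
\end{proof}

Our bounds on dynamic policies use the dual variables of the break-even problem. For fixed $\lambda$ and $K\ge C$, put
\[
\rho=\frac\lambda C,\qquad \rho_i=\frac{\lambda}{\mu_i},\qquad \delta=\rho c_K,\qquad \zeta=Cb_K-\frac1\rho,\qquad r_i=b_K\mu_i-c_Kq_i-1 .
\]
Then $r_i=c_K(K+1-i)$ for $i\ge C$. Set $D_i=0$ for $i\ge K$, and define the other values by
\begin{equation}\label{eq:D}
D_{i-1}=\rho_i(D_i+r_i),\qquad 1\le i\le K+1 .
\end{equation}
Finally, let $G_i=1-D_i$.

\begin{lemma}\label{lem:D}
We have $\zeta>0$ and $1=D_0\ge D_1\ge\dots\ge D_K=0$. Moreover,
\begin{align}
D_{K-j}&=\delta\sum_{l=0}^{j-1}(j-l)\rho^l &&(0\le j\le n),\label{eq:Dtop}\\
G_i-G_{i-1}/\rho_i&=\mu_i\zeta/C-c_Kq_i &&(1\le i\le K+1),\label{eq:Grec}\\
G_i&\ge\mu_i\zeta/C &&(i\ge0).\label{eq:Glow}
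\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:even}, $b_K\ge1/T_K>1/\lambda$, so $\zeta>0$. Equation \eqref{eq:D} says that $w_{i-1}D_{i-1}=w_iD_i+w_ir_i$. Hence $D_0=\sum_{i=1}^Kw_ir_i$, which equals $-r_0=1$ by \eqref{eq:even}. Equations \eqref{eq:Dtop} and \eqref{eq:Grec} follow directly from \eqref{eq:D}. By \eqref{eq:Dtop}, $D_i$ is nonincreasing for $i\ge C-1$. For $i\le C$, \eqref{eq:Grec} reads $G_i=i(\zeta/C+G_{i-1}/\lambda)$ with $G_0=0$, so $G_i$ is increasing and at least $i\zeta/C$. Monotonicity extends \eqref{eq:Glow} to $i>C$.
\end{proof}

\section{Static Pricing Guarantees for Regular Valuations}\label{sec:reg}

Let $A=T_C(\Lambda)=\Lambda(1-B(C,\Lambda))$ be the load that the system carries when nobody is allowed to wait, and let $\beta=\beta(C,\Lambda)=1-B(C,A)$.

\begin{theorem}\label{thm:reg}
Fix $C\ge1$ and $\Lambda>0$. For every $c>0$ and every regular $F$,
\[
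\Zs\ge\beta(C,\Lambda)\,\Z^* .
\]
Moreover, the infimum of $\Zs/\Z^*$ over $c$ and regular $F$ equals $\beta(C,\Lambda)$.
\end{theorem}

Since $A<C$, the guarantee is strictly larger than $1-B(C,C)$. It decreases to that value as $\Lambda\to\infty$. For one server it equals $(1+\Lambda)/(1+2\Lambda)$. Table \ref{tab} gives some values.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc|c}
 & $\Lambda=C/2$ & $\Lambda=C$ & $\Lambda=2C$ & $1-B(C,C)$\\ \hline
$C=1$ & 0.750 & 0.666 & 0.600 & 0.500\\
$C=2$ & 0.849 & 0.753 & 0.682 & 0.600\\
$C=3$ & 0.895 & 0.795 & 0.723 & 0.653
\end{tabular}
\caption{The exact ratio $\beta(C,\Lambda)$ and the earlier guarantee, rounded down.}\label{tab}
\end{table}

A dynamic policy can exceed the throughput $A$ only by making customers wait. We show that a static policy can match the fraction $\beta$ of its throughput with at most the fraction $\beta$ of its waiting. Section \ref{sec:frontier} proves this, Section \ref{sec:regprofit} deduces the guarantee, and Section \ref{sec:regtight} proves tightness.

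\subsection{Approximation of throughput and waiting}\label{sec:frontier}

Define the convex function
\[
\Phi_\lambda(x)=\max\Bigl\{0,\ \sup_{K\ge C}\frac{b_K(\lambda)x-1}{c_K(\lambda)}\Bigr\}.
\]
By \eqref{eq:even} and Lemma \ref{lem:slope}, it vanishes on $[0,T_C(\lambda)]$ and then interpolates linearly between the points $(T_K(\lambda),Q_K(\lambda))$. Its slope on $[T_K(\lambda),T_{K+1}(\lambda)]$ is $\sigma_K(\lambda)$.

\begin{lemma}\label{lem:frontier}
Every policy satisfies $Q\ge\Phi_\Lambda(\tl)$.
\end{lemma}

\begin{proof}
Take the quantities of Lemma \ref{lem:D} at the rate $\Lambda$. For all $i\ge0$ we have $r_i\le\mu_iD_{i-1}/\Lambda-D_i$, where the first term on the right is $0$ when $i=0$. Averaging and using \eqref{eq:balance},
\[
b_K\tl-c_KQ-1=\sum_iP_ir_i\le\sum_iP_iD_i(\lambda_i/\Lambda-1)\le0 .\qedhere
\]
\end{proof}

The next lemma concerns a system that is offered its own maximal throughput. Enlarging the waiting room raises that throughput, but it still lowers the blocking probability.

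\begin{lemma}\label{lem:key}
The sequence $B_K(T_K(\Lambda))$ is nonincreasing for $K\ge C$. In particular, $B_K(T_K(\Lambda))\le1-\beta$ for all $K\ge C$.
\end{lemma}

\begin{proof}
Put $x=T_K(\Lambda)$, $x'=T_{K+1}(\Lambda)$ and $\theta=B_{K+1}(\Lambda)$. By \eqref{eq:update} and \eqref{eq:balance},
\begin{equation}\label{eq:xx}
x'=(1-\theta)x+\theta C,\qquad C\theta=x'B_K(\Lambda),\qquad\text{and so}\qquad 1-\frac{x}{x'}=\frac{B_K(\Lambda)(C-x)}{C}.
\end{equation}
Under the policy $(\lambda,K)$, let $V(\lambda)=E[K-N]$ and $I(\lambda)=E[C-\mu_N]=C-T_K(\lambda)$. We need two facts about these functions.

First, $(C-\mu_i)/(K-i)$ is nonincreasing for $i<K$, so $I/V$ is nonincreasing in $\lambda$ by \eqref{eq:mlr}. Since $x\le\Lambda$ and $I(\Lambda)=C-x$, we get $V(x)(C-x)\le I(x)V(\Lambda)$.

Second, $V=\sum_{j<K}\Pr(N\le j)=\sum_{j<K}\Pr(N=j)/B_j\le(1-B_K)/B_K$. Hence $B_K(\Lambda)V(\Lambda)\le1-B_K(\Lambda)\le1-\theta$.

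Now take $N$ under the policy $(x,K)$. Bernoulli's inequality, \eqref{eq:xx} and these two facts give
\[
\frac{B_K(x)}{B_K(x')}=E\bigl[(x/x')^{K-N}\bigr]\ge1-V(x)\Bigl(1-\frac x{x'}\Bigr)\ge1-\frac{(1-\theta)I(x)}{C}.
\]
Using $1/B_{K+1}(x')=1+C/(x'B_K(x'))$ and then the first identity in \eqref{eq:xx}, we obtain
\[
x'\Bigl(\frac{B_K(x)}{B_{K+1}(x')}-1\Bigr)\ge C-x'(1-B_K(x))-(1-\theta)I(x)=\theta CB_K(x)\ge0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:compare}
For $0<x\le\min(\Lambda,C)$ we have $\Phi_x(\beta x)\le\beta\,\Phi_\Lambda(x)$.
\end{lemma}

\begin{proof}
Let primes denote left derivatives. It suffices to show that $\Phi_x'(\beta y)\le\Phi_\Lambda'(y)$ for $0<y<x$ and then to integrate over $y$.

If $y\le A$, then $T_C(x)\ge T_C(y)\ge\beta y$, so $\Phi_x'(\beta y)=0$. Otherwise $T_K(\Lambda)<y\le T_{K+1}(\Lambda)$ for some $K\ge C$. By Lemma \ref{lem:key}, $B_{K+1}(y)\le1-\beta$, and so $T_{K+1}(x)\ge T_{K+1}(y)\ge\beta y$. Lemma \ref{lem:slope} then gives $\Phi_x'(\beta y)\le\sigma_K(x)\le\sigma_K(\Lambda)=\Phi'_\Lambda(y)$.
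\end{proof}

\subsection{Approximation of profit}\label{sec:regprofit}

\begin{proof}[Proof of the guarantee in Theorem \ref{thm:reg}]
Fix a policy $\pi$ with $\Z(\pi)>0$. Jensen's inequality in \eqref{eq:profit} gives $\Z(\pi)\le b(\tl)\tl-cQ$, so $b(\tl)>0$. Consider the static policies with rate $\tl$. Either $\beta\tl\le T_C(\tl)$, or the point $(\beta\tl,\Phi_{\tl}(\beta\tl))$ is a convex combination of two consecutive points $(T_K(\tl),Q_K(\tl))$. In both cases some cutoff earns at least
\[
b(\tl)\beta\tl-c\,\Phi_{\tl}(\beta\tl)\ \ge\ \beta\bigl(b(\tl)\tl-cQ\bigr)\ \ge\ \beta\Z(\pi),
\]
where the first inequality uses Lemmas \ref{lem:compare} and \ref{lem:frontier}.
\end{proof}

\subsection{A class of instances proving tightness}\label{sec:regtight}

\citet{Harel} proved that the throughput $\lambda(1-B(m,\lambda))$ of an $m$-server loss system is concave in $\lambda$. It follows that
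\[
\varphi(\lambda)=\frac1{1-B(C,\lambda)}=1+\frac{\lambda B(C-1,\lambda)}{C}
\]
is convex, with the convention $B(0,\lambda)=1$. Let $a+a'\lambda$ be its tangent at $A$. Then $a'>0$ and $a\le\varphi(0)=1$. Also $a>0$, because $\varphi(\lambda)/\lambda=1/T_C(\lambda)$ has negative derivative. For $\epsilon>0$, take
\[
p(\lambda)=c+a'+\frac{a}{\lambda+\epsilon},\qquad0<\lambda\le\Lambda .
\]
This defines a continuous regular valuation distribution, and $\lambda b(\lambda)\le a+a'\lambda$.

A static policy with $K\le C$ earns at most $(a+a'\lambda)/\varphi(\lambda)\le1$. One with $K>C$ earns at most $a+a'\lambda-cQ_{C+1}(\lambda)$. Fix a small $\eta>0$ and choose $c\ge(1+a'\Lambda)/Q_{C+1}(\eta)$. Considering $\lambda\le\eta$ and $\lambda>\eta$ separately gives $\Zs\le1+a'\eta$ for every $\epsilon$.

Now take the dynamic policy with rate $\Lambda$ in states $i<C$ and rate $\sqrt\epsilon$ in states $i\ge C$. As $\epsilon\to0$, its stationary distribution tends to that of $(\Lambda,C)$, and $Q\to0$. The term $\lambda_ib(\lambda_i)$ tends to $a+a'\Lambda$ for $i<C$ and to $a$ for $i\ge C$. Its profit therefore tends to $a+a'A=\varphi(A)=1/\beta$. Letting $\eta\to0$ completes the proof of Theorem \ref{thm:reg}. \qed

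\section{Static Pricing Guarantees for MHR Valuations}\label{sec:mhr}

The instances just constructed draw a fixed amount of revenue from very rare customers with very high valuations. The MHR condition rules this out, and the guarantee becomes much stronger.

We first define the constant. For $s>0$, let
\begin{equation}\label{eq:param}
\nu=2e^s-2-s,\qquad k=e^s\nu,\qquad g=\frac{e^s-1-s}{\nu},\qquad\kappa=1+s-g .
\end{equation}
Given an integer $M\ge1$ and $z\ge0$, define
\begin{equation}\label{eq:v}
v_M=0,\qquad v_i=\exp(kv_{i+1}-kz-i\kappa)\quad(i=M-1,\dots,0).
\end{equation}
By backward induction, $v_i$ is decreasing in $i$. For $i<M$ it is also decreasing in $z$ and increasing in $M$. Since $v_0\ge1$ at $z=0$, there is a unique $z_M(s)\ge0$ at which $v_0=1+z$. Put
\[
z^*=\sup_{s>0,\ M\ge1}z_M(s),\qquad\alpha^*=\frac1{1+z^*}.
\]

\begin{theorem}\label{thm:mhr}
For every $C\ge1$, $\Lambda>0$, $c>0$ and every MHR distribution $F$,
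\[
\Zs\ge\alpha^*\Z^*,\qquad\text{and}\qquad \tfrac78\le\alpha^*<0.8757 .
\]
Moreover, the infimum of $\Zs/\Z^*$ over single-server instances with exponential valuations equals $\alpha^*$.
\end{theorem}

Numerically, the supremum is approached near $s=0.54$ and $\alpha^*\approx0.8756$. The corresponding instance has $\Lambda\approx74$, mean valuation about $0.65$ and $c\approx0.88$, and in it the cutoffs $1$ and $2$ are equally good.

Section \ref{sec:const} locates $z^*$. Section \ref{sec:cert} treats every break-even pair except the one with $C=K=1$. Section \ref{sec:mhrproof} handles that remaining case exactly and proves the guarantee, and Section \ref{sec:mhrtight} proves tightness. The numerical inputs are finitely many evaluations of elementary functions, all displayed below.

We record some properties of \eqref{eq:param}. The functions $\nu$ and $k$ increase from $0$ to $\infty$. Comparing power series shows that $g$ is increasing and that
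\begin{equation}\label{eq:elem}
0<g\le\tfrac12\min(s,1),\qquad\kappa\ge\max\bigl(1,s+\tfrac12\bigr),\qquad k\ge s+2s^2+s^3\ge4s^2 .
\end{equation}
The function $h(s)=e^s(e^s-1-s)$ satisfies $h'=k$ and $g=h/k$, so $d\kappa/d\log k=g$. Hence $\kappa$ is increasing and is convex in $\log k$. Since $g<\kappa$, the function $\bar c(s)=\kappa/k$ decreases from $\infty$ to $0$.

\subsection{The value of the constant}\label{sec:const}

\begin{lemma}\label{lem:const}
We have $0.142<z^*\le1/7$.
\end{lemma}

\begin{proof}
For the lower bound take $s=0.54$, $M=4$ and $z=0.142$. To six decimals, $k=1.530702$, $\kappa=1.342686$ and $(kv_3,kv_2,kv_1)=(0.021935,\,0.085857,\,0.350476)$. Thus $\log v_0>0.1331>\log1.142$, and so $z_4(0.54)>0.142$.

For the upper bound take $z=1/7$ and any $s$ and $M$. We must show that $kv_1\le kz+\log(8/7)$. Write $k=1.54x$, so that $kz=0.22x$. The function $\kappa-\frac15\log k$ is smallest where $g=1/5$. This happens at $s=0.5502\ldots$, where its value is $1.2574\ldots$. Hence
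\[
\kappa\ge1.343+0.2\log x .
\]
Put $a_i=1.025\,ke^{-kz-i\kappa}$ for $i\ge2$. Then $a_3\le0.0281\,x^{0.4}e^{-0.22x}\le0.024<\log1.025$. Backward induction in \eqref{eq:v} now gives $kv_i\le a_i$ for all $i\ge2$. It is therefore enough to show that
\[
a_2\le R:=\kappa+kz+\log\frac{kz+\log(8/7)}{k}.
\]
The weighted AM--GM inequality gives $0.22x+\log(8/7)\ge0.3535\,x^{0.62}$, so $R\ge-0.1287+0.22x-0.18\log x$. Using $x\ge1+\log x$ and then concavity,
\[
a_2\le0.1076\,x^{0.6}e^{-0.22x}\le0.0864\,x^{0.38}\le0.0536+0.0329x .
\]
Thus $R-a_2\ge0.1871x-0.18\log x-0.1823$. The minimum of the right side over $x>0$ is $0.18(1+\log(0.1871/0.18))-0.1823>0.004$.
\end{proof}

\subsection{Cutoffs of at least two}\label{sec:cert}

For a policy with $\tl>0$, define the flow-weighted geometric mean $\hl\in(0,\Lambda]$ of \citet{ES23} by
\[
\tl\log\hl=\sum_iP_i\lambda_i\log\lambda_i .
\]
The next proposition is a statement about birth--death chains and does not involve $F$.

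\begin{proposition}\label{prop:cert}
For every policy with $\tl>0$ and every $K\ge\max(C,2)$,
\[
b_K(\hl)\,\tl-c_K(\hl)\,Q\le1.142 .
\]
\end{proposition}

\begin{proof}
Take the quantities of Lemma \ref{lem:D} at $\lambda=\hl$. In this proof $z=0.142$. For a parameter $t>0$, let $\psi(y)=te^{y/t-1}-z$, which is convex and increasing. It suffices to find $t$ and a sequence $Y_i$ of at most linear growth such that
\begin{equation}\label{eq:cert}
\psi(Y_0)\le1,\qquad Y_{i-1}\ge\rho_i\bigl(\psi(Y_i)+r_i\bigr)\quad(i\ge1).
\end{equation}
Indeed, \eqref{eq:cert}, \eqref{eq:balance} and the inequality $xy-te^{y/t-1}\le tx\log x$ for $x\ge0$ give
\[
\sum_iP_ir_i\le\sum_iP_i\Bigl(\frac{\lambda_i}{\hl}Y_i-\psi(Y_i)\Bigr)\le z+t\sum_iP_i\frac{\lambda_i}{\hl}\log\frac{\lambda_i}{\hl}=z .
\]

We call the $i$th inequality in \eqref{eq:cert} \emph{condition $i$}. It can be rewritten as
\begin{align}
Y_{i-1}-D_{i-1}&\ge\rho_i\bigl(\psi(Y_i)-D_i\bigr)&&\text{for }1\le i\le K+1,\label{eq:low}\\
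Y_{K+j}&\ge\rho\,\psi(Y_{K+j+1})-j\delta&&\text{for }i=K+j+1,\ j\ge-1.\label{eq:high}
\end{align}
If $Y_i$ is constant for $i\ge K$, then condition $K+1$ implies all later ones. We will also use
\begin{equation}\label{eq:zeta}
\rho\zeta=\rho+n\delta-1,\qquad
\begin{cases}(2+\rho)\delta\le1&\text{if }n\ge2,\\ 1-\delta\ge\zeta(C-1)/C\ \text{ and }\ C\ge2&\text{if }n=1.\end{cases}
\end{equation}
The identity follows from the definition of $\zeta$. The first inequality is \eqref{eq:Dtop} with $j=2$, and the second is \eqref{eq:Glow} with $i=C-1$.

In Cases 1--3 we take $t=5/8$. Then $\psi(0.16)<0.156$ and $\psi(1)<0.997$, so
\begin{equation}\label{eq:mid}
\psi(y)\le y\qquad\text{for }0.16\le y\le1 .
\end{equation}
In these three cases $Y_0=1$, so condition $0$ holds.

\medskip\noindent\emph{Case 1: $\zeta\le0.26$.}
Let $Y_i=1-\frac58G_i$. Then \eqref{eq:low} reads $\psi(Y_i)-Y_i+\frac38(G_i-G_{i-1}/\rho_i)\le0$. By \eqref{eq:Grec}, $G_i-G_{i-1}/\rho_i\le\min(G_i,0.26)$. So it suffices that
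\[
\psi\bigl(1-\tfrac58G\bigr)-\bigl(1-\tfrac58G\bigr)+\tfrac38\min(G,0.26)\le0\qquad(0\le G\le1).
\]
The left side is convex on $[0,0.26]$ and on $[0.26,1]$. At $G=0,\ 0.26,\ 1$ it is below $-0.003$, $-0.003$, $-0.0005$ respectively.

From now on $\zeta>0.26$, so \eqref{eq:zeta} gives $n\delta>1-0.74\rho$.

\medskip\noindent\emph{Case 2: $\rho\le1$, and either $n=1$ or $\delta\ge0.3$.}
Here $\delta>0.26$, and $\rho>0.94$ whenever $\delta<0.3$. We also have $\rho\le\omega:=\min(1,4(1-\delta))$. Indeed, by \eqref{eq:zeta}, $\omega=1$ if $n\ge2$, while $\rho\le\zeta+1-\delta\le3(1-\delta)$ if $n=1$. Set
\[
Y_{K+j}=-j\delta\ \ (j\ge2),\quad Y_{K+1}=-0.299,\quad Y_K=0.001,\quad Y_{K-1}=\delta+0.0883\,\omega,
\]
and $Y_i=D_i$ for $i\le K-2$. The inequalities \eqref{eq:high} follow from
\[
\psi(-0.52)<-0.0419,\qquad\psi(-0.299)<0.001,\qquad\psi(0.001)<0.0883 .
\]
Condition $K-1$ says that $\psi(Y_{K-1})\le\delta$. By convexity it suffices to check $\delta=0.26,\ 0.75,\ 1$, where
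\[
\psi(0.3483)<0.2595,\qquad\psi(0.8383)<0.738,\qquad\psi(1)<0.997 .
\]
The conditions $1\le i\le K-2$ follow from \eqref{eq:mid}.

\medskip\noindent\emph{Case 3: $\rho\le1$, $n\ge2$ and $\delta<0.3$.}
By \eqref{eq:Dtop},
\[
D_{C-1}\ge n\delta(1+\rho/2)>(1-0.74\rho)(1+\rho/2)\ge0.39 .
\]
Let $m$ be the largest index with $D_m\ge0.3$. Then $C-1\le m\le K-2$. With $j=K-m\ge2$, we have $D_m=\rho D_{m+1}+j\delta$ and $D_{m+1}\ge(j-1)\delta$. Thus $D_m\le3D_{m+1}<0.9$, and in particular $m\ge1$.

The function $\chi(D)=\psi(D+0.16)-D$ is convex. On $[0,0.3]$ it is decreasing with values in $(0,0.16)$. Set
\[
Y_i=D_i+0.16\ \ (i>m),\qquad Y_m=D_m+\chi(D_m/3),\qquad Y_i=D_i\ \ (i<m).
\]
For $i>m$ we have $\rho_i=\rho\le1$, and these properties of $\chi$ give \eqref{eq:low}. Condition $m$ follows from the inequality $\psi(D+\chi(D/3))\le D$ on $[0.3,0.9]$. Its left side is convex, and at the endpoints it is at most $\psi(0.4066)<0.299$ and $\psi(0.938)<0.89$. The conditions $1\le i<m$ follow from \eqref{eq:mid}.

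\medskip\noindent\emph{Preparation for $\rho\ge1$.}
We set $Y_i=(1-\eta)D_i$ for $i\le K-2$, with $\eta$ chosen below. For $1\le i\le K-1$, condition $i$ becomes
\[
D_i-\psi(Y_i)\ge\eta\,D_{i-1}/\rho_i .
\]
We bound $D_{i-1}/\rho_i=D_i+r_i$ in three ways.
\begin{itemize}
\item It is at most $1/\rho_i\le\mu_i/C\le\min(1,G_i/0.26)$, by \eqref{eq:Glow}.
\item For $i=K-1$ it is at most $3\delta$, since $r_{K-1}\le2c_K\le2\delta$.
\item For $i\le K-2$ it is at most $2D_i$. If $i=K-j\ge C$, then $r_i\le(j+1)\delta\le(2j-1)\delta\le D_i$ by \eqref{eq:Dtop}. If $i<C$, then $r_i\le n\delta\le D_{C-1}\le D_i$.
\end{itemize}
Put $H(D)=D-\psi((1-\eta)D)$. Besides \eqref{eq:high}, it suffices to verify
\begin{align}
H(D)&\ge\eta\min\{2D,\ 1,\ (1-D)/0.26\}\qquad(\delta\le D\le1),\label{eq:H}\\
\delta-\psi(Y_{K-1})&\ge\eta\min\{3\delta,\ 1/\rho_{K-1}\}.\label{eq:last}
\end{align}
Condition $0$ is \eqref{eq:H} at $D=1$. Since $H$ is concave, \eqref{eq:H} need only be checked at $0.5$, $0.74$, $1$ and one point $D\le\min(\delta,0.5)$. In both remaining cases we set
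\[
Y_{K+j}=-j\delta\ \ (j\ge2),\qquad Y_{K+1}=\psi(-2\delta)-\delta .
\]
In both we will have $\psi(-2\delta)\le0$, and then \eqref{eq:high} holds for $j\ge1$ because $\rho\ge1$.

\medskip\noindent\emph{Case 4: $\rho\ge1$ and $\delta\le0.2$.}
Take $t=ez$ and $\eta=0.196$, so that $\psi(0)=0$. Inequality \eqref{eq:H} follows from
\[
H(0)=0,\qquad H(0.5)>0.23,\qquad H(0.74)>0.21,\qquad H(1)>0.001 .
\]
Set $Y_K=\psi(Y_{K+1})$ and $Y_{K-1}=\delta+\psi(Y_K)$. Both values of $\psi$ here are nonpositive, so \eqref{eq:high} holds. The quantity $\psi(Y_{K-1})$ is a convex function of $\delta$ that vanishes at $0$. At $\delta=0.2$ we have $Y_{K+1}<-0.2916$, $Y_K<-0.0752$ and $Y_{K-1}<0.1749$. Hence $\psi(Y_{K-1})<0.0815<0.2(1-3\eta)$ there. Convexity gives \eqref{eq:last} for all $\delta\le0.2$.

\medskip\noindent\emph{Case 5: $\rho\ge1$ and $\delta>0.2$.}
Take $t=0.47$ and $\eta=0.113$. Then $\psi(-0.4)<-0.068$, and \eqref{eq:H} follows from
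\[
H(0.2)>0.08,\qquad H(0.5)>0.19,\qquad H(0.74)>0.18,\qquad H(1)>0.0005 .
\]
Set $Y_K=\rho\psi(Y_{K+1})$ and $Y_{K-1}=\delta+\rho\psi(Y_K)$, so that \eqref{eq:high} holds. For $y\ge0$,
\[
y\psi(-y)\le y\Bigl(\frac{t/e}{1+y/t}-z\Bigr)\le t\bigl(\sqrt{t/e}-\sqrt z\bigr)^2<0.000715 .
\]
With $\phi=-\psi(Y_{K+1})>0$, this gives $Y_{K-1}\le\delta+0.000715/\phi$. The following bounds therefore hold for every $\rho$:
\[
\begin{array}{c|cccc}
\delta&1/5&1/3&3/5&2/3\\ \hline
\phi\ge&0.0442&0.0732&0.1053&0.1053\\
Y_{K-1}\le&0.2162&0.3432&0.6068&0.6735\\
\delta-\psi(Y_{K-1})\ge&0.0681&0.1164&0.1132&0.0839
\end{array}
\]
For fixed $\rho$, the expression $\delta-\psi(Y_{K-1})$ is concave in $\delta$. So it is at least $\eta\min(3\delta,1)$ on $[1/5,3/5]$ and at least $\eta/2$ on $[3/5,2/3]$.

It remains to bound $\delta$ using \eqref{eq:zeta}. If $n\ge2$, then $\delta\le1/3$. If $n=1$, then $\zeta=(\rho-1+\delta)/\rho\ge\delta$, which gives $\delta\le C/(2C-1)$. Thus $\delta\le3/5$ unless $C=K=2$. In that case $\delta\le2/3$ and $\rho_{K-1}=2\rho\ge2$. This proves \eqref{eq:last}, and with it the proposition.
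\end{proof}

\subsection{Approximation of profit}\label{sec:mhrproof}

For one server, the extremal instances come from the functions
\[
\ell_s(\lambda)=\frac{1-\log(\lambda/k)}{k},
\]
where $k=k(s)$. Substitution in \eqref{eq:param} gives
\begin{equation}\label{eq:touch}
\ell_s(k)=\frac1k,\qquad\ell_s(\nu)=\frac{1+s}{k}=\frac{1+\bar c(s)\nu^2}{\nu+\nu^2}.
\end{equation}
Equivalently, at net price $1+\ell_s$ and penalty $\bar c(s)$, the static policies $(k,1)$ and $(\nu,2)$ each earn exactly $1$.

Fix $s$ and put $z=z^*$. In \eqref{eq:v} we then have $v_0\le1+z$ for every $M$. Letting $M\to\infty$ yields a nonincreasing sequence satisfying
\[
v_i=e^{-\tau_i},\qquad\tau_i=kz+i\kappa-kv_{i+1},\qquad v_0\le1+z .
\]

\begin{lemma}\label{lem:bellman}
Let $C=1$. Suppose that for all $\lambda\in(0,\Lambda]$ a function $u$ satisfies
\begin{equation}\label{eq:bell}
\lambda\bigl(u(\lambda)-\tau_0/k\bigr)\le1+z^*,\qquad\lambda\bigl(u(\lambda)-\tau_i/k\bigr)\le v_i\quad(i\ge1).
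\end{equation}
Then every policy satisfies $\sum_iP_i\lambda_i(1+u(\lambda_i))-\bar c(s)Q\le1+z^*$. Furthermore, \eqref{eq:bell} holds at every $\lambda$ for which $u(\lambda)\le\ell_s(\lambda)$.
\end{lemma}

\begin{proof}
We have $\tau_i/k=z^*+i\bar c(s)-v_{i+1}$. Evaluate the $i$th inequality at $\lambda_i$, multiply it by $P_i$, and sum. Since $\lambda_iP_i=P_{i+1}$, the terms involving $v$ cancel, leaving
\[
\sum_iP_i\lambda_iu(\lambda_i)-z^*\tl-\bar c(s)Q\le(1+z^*)P_0 .
\]
The first claim follows from $\tl=1-P_0$. The second follows from $\lambda(\ell_s(\lambda)-\tau/k)\le e^{-\tau}$, which holds for all $\tau$, with equality at $\lambda=ke^{-\tau}$.
\end{proof}

\begin{proof}[Proof of the guarantee in Theorem \ref{thm:mhr}]
The bounds on $\alpha^*$ are Lemma \ref{lem:const}. By Theorem \ref{thm:reg}, $\Zs>0$ whenever $\Z^*>0$, so we may rescale money to make $\Zs=1$. Fix a policy $\pi$ with $\tl>0$. We must show that $\Z(\pi)\le1+z^*$.

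Call a pair $(b',c')$ \emph{safe} if $b'\tl-c'Q\le1+z^*$. The safe pairs form a convex set that is closed under decreasing $b'$ and under increasing $c'$. Put $\hat b=b(\hl)$. Since $F$ is MHR, Jensen's inequality in $\log\lambda$ gives $\Z(\pi)\le\hat b\tl-cQ$. So we are done whenever $(\hat b,c)$ is safe.

Evaluate $b_K,c_K,T_K,Q_K$ at $\hl$. Since $\Zs=1$, we have $\hat bT_K-cQ_K\le1$ for every $K$. By Proposition \ref{prop:cert} and Lemma \ref{lem:const}, the pair $(b_K,c_K)$ is safe for all $K\ge K_0:=\max(C,2)$.

Suppose that $c\le c_{K_0}$, and choose $K\ge K_0$ with $c_{K+1}\le c\le c_K$. The pairs $(b_K,c_K)$ and $(b_{K+1},c_{K+1})$ both lie on the line $b'T_{K+1}-c'Q_{K+1}=1$. The point of that line with $c'=c$ is thus safe, and it has $b'\ge\hat b$. So $(\hat b,c)$ is safe. If $C\ge2$ and $c>c_C$, then $\hat b\le1/T_C=b_C$, and again $(\hat b,c)$ is safe.

It remains to treat $C=1$ with $c>c_2$. Let $u=b-1$. The static policies with cutoffs $1$ and $2$ earn at most $1$, which means that
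\begin{equation}\label{eq:U}
u(\lambda)\le\frac1\lambda,\qquad u(\lambda)\le\frac{1+c\lambda^2}{\lambda+\lambda^2}\qquad(0<\lambda\le\Lambda).
\end{equation}
Since $\ell_{s'}$ is affine in $\log\lambda$, Lemma \ref{lem:bellman} shows that $(1+\ell_{s'}(\hl),\bar c(s'))$ is safe for every $s'>0$. Choose $s$ with $\bar c(s)=c$. There are three possibilities.

\medskip\noindent\emph{(i) $\hl\ge k(s)$.} Choose $s'\ge s$ with $k(s')=\hl$. Then $u(\hl)\le\ell_{s'}(\hl)$ and $c\ge\bar c(s')$, so $(\hat b,c)$ is safe.

\medskip\noindent\emph{(ii) $\hl\le\nu(s)$.} Choose $s'\le s$ with $\nu(s')=\hl$, so that $c_2<c\le\bar c(s')$. By \eqref{eq:even} and \eqref{eq:touch}, the safe pairs $(b_2,c_2)$ and $(1+\ell_{s'}(\hl),\bar c(s'))$ both lie on the line $b'T_2-c'Q_2=1$. Interpolating as before shows that $(\hat b,c)$ is safe.

\medskip\noindent\emph{(iii) $\nu<\hl<k$, where $\nu=\nu(s)$ and $k=k(s)$.} If $u(\hl)\le\ell_s(\hl)$, then $(\hat b,c)$ is safe. Otherwise we verify \eqref{eq:bell} for $u$ itself, which gives $\Z(\pi)\le1+z^*$ directly.

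The function $u-\ell_s$ is concave in $\log\lambda$ and positive at $\hl$. By \eqref{eq:touch} and \eqref{eq:U}, it is nonpositive at $\nu$, and also at $k$ if $k\le\Lambda$. Hence $u\le\ell_s$ outside $(\nu,k)$, and \eqref{eq:bell} holds there.

Now let $\nu<\lambda<k$. Then $\lambda u(\lambda)\le1$ and $u(\lambda)\le u(\nu)\le(1+s)/k$. For $i=0$,
\[
\lambda\bigl(u(\lambda)-\tau_0/k\bigr)\le1+\max(0,-\tau_0)\le\max(1,v_0)\le1+z^* .
\]
For $i\ge1$ we first bound $\tau_i$ from below. We have $kv_1=kz^*+\log v_0\le(1+k)z^*$ and $v_2\le e^{-\kappa}v_1\le v_1/e$. With \eqref{eq:elem} and Lemma \ref{lem:const}, this gives
\[
1+s-\tau_i\le1+s-\tau_1=g-kz^*+kv_2\le\tfrac12\min(s,1)+0.053-0.089k .
\]
For $s\ge1$ the right side is negative, since $k(1)>6.6$. For $s\le1$ it is at most $s/2+0.053-0.356s^2<0.23<(1+s)e^{-1-s}$. In both cases $\tau_i>0$, and $1-\tau_i/(1+s)\le e^{-\tau_i}$. (The latter is trivial if $\tau_i\ge1+s$; otherwise $s<1$ and the left side is below $e^{-1-s}$.) If $u(\lambda)\le0$, then \eqref{eq:bell} is immediate. If $u(\lambda)>0$, then $1/k\ge u(\lambda)/(1+s)$ gives
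\[
\lambda\bigl(u(\lambda)-\tau_i/k\bigr)\le\lambda u(\lambda)\Bigl(1-\frac{\tau_i}{1+s}\Bigr)\le e^{-\tau_i}=v_i .\qedhere
\]
\end{proof}

\subsection{A class of instances proving tightness}\label{sec:mhrtight}

Fix $s>0$. Take $C=1$, $c=\bar c(s)$, $\Lambda=ke^{1+k+\kappa}$, and exponential valuations with mean $1/k$. Then $p(\lambda)=\log(\Lambda/\lambda)/k$, and so $b=1+\ell_s$.

For the dynamic policy, take \eqref{eq:v} with $z=z_M(s)$. Use the rates $\lambda_i=kv_i$ for $i<M$ and $0$ afterwards. These are at most $k(1+z)<\Lambda$. With this choice every step in the proof of Lemma \ref{lem:bellman} is an equality, with $z_M(s)$ in place of $z^*$. Hence $\Z^*\ge1+z_M(s)$ for every $M$.

We next show that $\Zs\le1$. Write $\lambda=ke^{-y}$. The policy $(\lambda,K)$ with $K$ finite earns at most $1$ if and only if
\[
\Sigma_K:=e^{-y}\sum_{j=0}^{K-1}\lambda^j(1+y-j\kappa)\le1 .
\]
The case $K=\infty$ follows by taking limits. Clearly $\Sigma_1=e^{-y}(1+y)\le1$. The inequality $\Sigma_2\le1$ is equivalent to $1+y-h(y)/k\le\kappa$. For $y\le0$ this holds because $h(y)\ge0$ and $\kappa\ge1$. For $y>0$ the left side is concave and attains its maximum $\kappa$ at $y=s$.

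Let $K\ge3$. If $1+y\le2\kappa$, then $\Sigma_K\le\Sigma_2\le1$. Otherwise $\lambda e^{-\kappa}\le\xi:=ke^{1-3\kappa}$. Using $1+y-j\kappa\le e^{y-j\kappa}$ for $j\ge1$, we get
\[
\Sigma_K\le e^{-y}(1+y)+\sum_{j\ge1}\xi^j .
\]
If $s\le1/2$, then $k<1.32$ and $\kappa\ge1$. So $y>1$ and $\xi<0.179$, which gives $\Sigma_K<0.736+0.219<1$. If $s\ge1/2$, then $\kappa>1.31$, so $y>1.62$. Also $k\le2e^s(e^s-1)$ and $\kappa\ge s+\frac12$ give $\xi\le2e^{-1/2}e^{-s}(1-e^{-s})<0.304$. Hence $\Sigma_K<0.519+0.437<1$.

Thus $\Zs/\Z^*\le1/(1+z_M(s))$ for all $s$ and $M$. This completes the proof of Theorem \ref{thm:mhr}. \qed

\section{Conclusion}\label{sec:conc}

For regular valuations, the worst-case profit ratio of static pricing is now known exactly for every number of servers and every offered load. The earlier guarantee is its limit as the load grows without bound. For MHR valuations, the worst case over all systems is $\alpha^*=0.875\ldots$, a little below the smallest ratio that \citet{BE} observed in their experiments.

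Several questions remain. Theorem \ref{thm:mhr} is sharp for one server, and hence over all $C$ together, but we have not determined the MHR ratio for a fixed $C\ge2$. Our proofs use the birth--death structure, so they do not cover general service times. We have also not addressed the bi-criteria and sojourn-time guarantees of \citet{BE}. It would be interesting to know their best possible form when both the price and the cutoff may be optimized.

\end{document}
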